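\documentclass[a4paper,twocolumn,aps,pre,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Cov}{\mathop{\rm Cov}}
\newcommand{\Var}{\mathop{\rm Var}}
\newcommand{\tj}{\tilde{\jmath}}

\begin{document}
\title{Ice rule and diverging correlation length in the square-lattice
$J_1$--$J_2$ Ising antiferromagnet in a uniform field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A height representation, combined with reflection positivity, is used to
obtain rigorous results for the square-lattice Ising antiferromagnet with
first- and second-neighbor couplings, $J_2>J_1/2$, in a field $H$. Numerical
studies find that its collinear and row-shifted phases are separated by a
paramagnetic wedge, which closes at $T=0$, $H=4J_2$. We show that the ground
states at this point obey an ice rule, and that no direction of approach to
it yields an ordinary paramagnet. Either translation symmetry is broken, or
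bond-energy correlations cannot decay as $r^{-2-\epsilon}$ for any
$\epsilon>0$. At low positive temperature, and for every field below
saturation, we prove that the correlation length is at least
$(T/\Delta)^7e^{\Delta/2T}$, where $\Delta$ is an explicit vortex energy. The
bound holds for all square-symmetric plaquette interactions, and within that
class the rate $\Delta/2$ is optimal. Consequences for the critical exponents
are discussed separately, by non-rigorous renormalization-group arguments.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Frustrated magnets often have macroscopically many ground states, and the
local constraints which define these states can produce correlations of very
long range. The triangular Ising antiferromagnet is the classic example: its
ground states map onto a fluctuating surface, on which thermal excitations act
as vortices~\cite{nhb84}. When such a structure is present, it governs the
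whole low-temperature part of the phase diagram.

Here we exhibit a structure of this kind for the square-lattice model
\begin{equation}
{\cal H}=J_1\sum_{\rm NN}\sigma_x\sigma_y+J_2\sum_{\rm NNN}\sigma_x\sigma_y
-H\sum_x\sigma_x\ ,
\label{eq:def}
\end{equation}
where $\sigma_x=\pm1$, the first two sums run over first- and second-neighbor
pairs, $J_2>J_1/2>0$, $H\geq0$, and $k_B=1$. The ground state is collinear for
$H<4J_2$, and row-shifted $(2\times2)$ from there up to the saturation field
$4J_1+4J_2$.

The case $J_1=J_2=1$ has a long numerical history~\cite{bl80,kkg83,akg84}.
De Queiroz~\cite{dq11}, using transfer matrices (TM), found a conformal
anomaly $c\approx1$ and continuously varying exponents along the collinear
phase boundary. He also reported a crossover of $\eta$ from $0.2342(3)$ to
$0.2476(3)$ at low temperature, and $\eta\approx0$ on the row-shifted
boundary. Both that work and the Monte Carlo study of Yin and
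Landau~\cite{yl09} asked whether there is an $XY$-like region near $H=4$. From
data at $T\geq0.2$, both favored instead a paramagnetic wedge which ends in a
bicritical point at $T=0$. Later numerical work identified Ashkin-Teller
criticality at $H=0$~\cite{jss12,kh12,morita26}, and in the gas of $2\times2$
hard squares which describes the vicinity of saturation~\cite{rdd15}. Hadas
and Peled proved that this gas has columnar order at high fugacity~\cite{hp}.
To our knowledge, no rigorous result on the wedge itself is available.

We prove that the wedge cannot remain an ordinary paramagnet as $T\to0$. For
$J_1=J_2=1$, for instance, along every ray $H=4+sT$ the correlation length
obeys
\begin{equation}
\xi\geq C(s)\,T^7e^{1/T}\qquad(T\to0)\ ,
\label{eq:example}
\end{equation}
with $C(s)>0$, and the limiting state has either long-range order or slowly
decaying correlations. Ground-state degeneracy alone does not imply this.
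Along the rays $H=8+sT$ one obtains hard squares at fugacity $e^{-2s}$, for
which $\xi$ is finite if $s$ is large.

Our method is a classical counterpart of the twist argument of Lieb, Schultz,
and Mattis~\cite{lsm}. We also use the link between bounded fluctuations and
broken translation symmetry found by Aizenman, Goldstein, and
Lebowitz~\cite{agl}. That classical models with an exact constraint, such as
the six-vertex model, inherit obstructions of this type is discussed in
Ref.~\onlinecite{pj24}. The closest physical precedents are interacting
dimers~\cite{alet05} and mixtures of dimers and squares~\cite{rdd15}, which
were treated by simulation and Coulomb-gas theory. What is added here is the
identification of the constraint for Eq.~(\ref{eq:def}) in a field, and a
quantitative form of the obstruction at $T>0$, where the constraint is
violated.

Section~\ref{sec:calc} sets up the height representation and the estimates on
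which the proofs rest. The limit $T=0$ is treated in Sec.~\ref{sec:t=0}, and
positive temperatures in Sec.~\ref{sec:t>0}. Section~\ref{sec:conc} discusses
the implications for the critical lines.

\section{Calculational Method and Height Representation}
\label{sec:calc}

Write ${\cal H}=\sum_pE_p$, where the plaquette $p$ is labeled by its lower
left corner. With $\sigma_1,\dots,\sigma_4$ its spins in cyclic order,
\begin{align}
E_p={}&\frac{J_1}{2}(\sigma_1+\sigma_3)(\sigma_2+\sigma_4)\nonumber\\
&+J_2(\sigma_1\sigma_3+\sigma_2\sigma_4)-\frac H4\sum_{k=1}^4\sigma_k\ .
\end{align}
We call $p$ a {\em vortex} if $\sigma_1=\sigma_3$ and $\sigma_2=\sigma_4$.
The vortices are the uniform plaquettes, of energy $2J_1+2J_2\mp H$, and the
N\'eel plaquettes, of energy $2J_2-2J_1$. The others are the stripe plaquettes
($++--$), of energy $-2J_2$, and those with one spin opposite to the other
three, of energy $\mp H/2$.

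Let $\Delta$ be the lowest vortex energy minus the lowest plaquette energy,
and put $\rho=e^{-\Delta/T}$. For $0\leq H<4J_1+4J_2$,
\begin{align}
\Delta={}&\min\{2J_2-2J_1,\ 2J_1+2J_2-H\}\nonumber\\
&+\max\{2J_2,\ H/2\}>0\ .
\label{eq:delta}
\end{align}
For $J_1=J_2=1$ this gives $\Delta=2$ if $H\leq4$, and $\Delta=4-H/2$ if
$4\leq H<8$. The essential point is that $\Delta$ does not vanish at $H=4J_2$.
Our proofs use only that $\Delta>0$, and that $E_p$ is invariant under the
symmetries of the square.

At $H=4J_2$, a ground state has in each plaquette either one down spin or two
adjacent ones. The down spins therefore form straight rods, and each plaquette
touches exactly one rod. The plaquettes touching a rod of $k-1$ spins make up
a $2\times k$ rectangle. Thus the ground states are the tilings of the plane
by $2\times k$ rectangles of either orientation, with $2\leq k\leq\infty$. On
the ray $H=4J_2+sT$, each finite tile carries a relative weight $e^{2s}$.

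Now let $x=(x_1,x_2)$ and $\varepsilon_x=(-1)^{x_1+x_2}$, and let $e_1$, $e_2$
be the unit vectors. For first neighbors $x$, $y$ define
\begin{equation}
j(x,y)=\pm\varepsilon_x\sigma_x\sigma_y=-j(y,x)\ ,
\label{eq:j}
\end{equation}
with the upper sign for horizontal bonds and the lower sign for vertical ones.
The counterclockwise circulation of $j$ around $p$ is $4q_p$, where
\begin{equation}
q_p=\tfrac14\,\varepsilon_p(\sigma_1+\sigma_3)(\sigma_2+\sigma_4)\ .
\end{equation}
This {\em charge} is $\pm1$ on vortices and zero elsewhere. The total charge
$Q(\Lambda)$ of a rectangle $\Lambda$ is one quarter of the circulation around
its boundary. In a rectangle without vortices the ice rule holds, that is,
$j(x,y)=h_y-h_x$ for an integer height $h$. These variables combine the
standard mappings between spin, vertex, and height models~\cite{kw71,vb77}.

Set $\omega_x=1,i,-1,-i$ for $x\equiv(0,0),(1,0),(1,1),(0,1)$ modulo $2$,
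respectively. Then $\psi_x=\omega_x\sigma_x$ is the complex collinear order
parameter. One has $\omega_x^2=\varepsilon_x$ and, for first neighbors,
$\omega_x\omega_y=\pm i$ with signs as in Eq.~(\ref{eq:j}). Hence in every
configuration
\begin{equation}
\psi_y=i^{\,j(x,y)}\,\psi_x\ .
\label{eq:psi}
\end{equation}

For a lattice symmetry $g$, let $F\circ g$ denote the observable $F$ evaluated
on the configuration $x\mapsto\sigma_{gx}$. Suppose that $g$ is a translation
or an axis reflection which changes the parity of $x_1$ only (upper sign), or
of $x_2$ only (lower sign). The definitions give
\begin{equation}
j(x,y)\circ g=-j(gx,gy)\ ,\quad\psi_x\circ g=\pm i\,\psi_{gx}^\ast\ .
\label{eq:sym}
\end{equation}
The first relation also holds for a rotation by $\pi/2$ about a site. For the
translation $\tau_a$ by an arbitrary vector $a$,
\begin{align}
j(x,y)\circ\tau_a&=\varepsilon_a\,j(x+a,y+a)\ ,\nonumber\\
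q_p\circ\tau_a&=\varepsilon_a\,q_{p+a}\ .
\label{eq:trans}
\end{align}

By a {\em periodic state} we mean any limit of Gibbs states on $L\times L$
tori, with $L$ even. It has all the lattice symmetries. It is also reflection
positive, since no plaquette straddles a line of sites. This means that, with
$\theta$ the reflection in the line $x_2=0$, the form
$(F,G)=\langle(F\circ\theta)^\ast G\rangle$ is positive semidefinite on local
observables supported in $x_2\geq0$. We also consider infinite strips of even
width $N\geq4$, periodic across. Their TM is symmetric with positive entries,
and $\kappa_N=\ln|\lambda_1/\lambda_2|$ is formed from its two eigenvalues of
largest modulus.

Two estimates will be needed. The first says that vortices are rare: for any
finite set $S$ of plaquettes, in a periodic state or on a strip,
\begin{equation}
P(\text{every $p\in S$ is a vortex})\leq\rho^{|S|}\ .
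\label{eq:chess}
\end{equation}
Indeed, on a torus with even sides and $V$ plaquettes, the chessboard
estimate~\cite{fils} bounds the left side by $P_{\rm all}^{|S|/V}$, where
$P_{\rm all}$ is the probability that all plaquettes are vortices. Only four
configurations have this property. On the other hand, repeated reflection of a
lowest-energy plaquette gives a configuration in which every plaquette has the
lowest energy. So $P_{\rm all}\leq4\rho^V$, and Eq.~(\ref{eq:chess}) follows
as $V\to\infty$.

The second estimate concerns
$\Cov(F,G)=\langle F^\ast G\rangle-\langle F^\ast\rangle\langle G\rangle$. We
define the correlation length $\xi$ of a periodic state as the infimum of
those $\ell$ for which
\[
\Cov(F,G\circ\tau_{te_2})={\cal O}(e^{-t/\ell})\qquad(t\to\infty)
\]
for every pair of local observables. As with $1/\kappa_N$, this is the longest
correlation length of the system, and it is infinite in the presence of
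long-range order. If the supports of $F$ and $G$ lie in half-planes separated
by a distance $t\geq0$ along either axis, then
\begin{equation}
|\Cov(F,G)|\leq e^{-t/\xi}\,\max|F|\,\max|G|\ ,
\label{eq:mix}
\end{equation}
however large the supports are.

To check this standard consequence of reflection positivity, take $G$ of zero
mean and supported in $x_2\geq0$. Put $G_t=G\circ\tau_{te_2}$ and
$f(t)=(G_t,G_t)=(G,G_{2t})$. The Schwarz inequality gives
$f(t)^2\leq f(0)f(2t)$, and hence
\[
f(t)\leq f(0)^{1-2^{-k}}f(2^kt)^{2^{-k}}\ .
\]
Letting $k\to\infty$ we get $f(t)\leq\langle|G|^2\rangle e^{-2t/\xi}$. For $F$
supported in $x_2\leq0$, the Schwarz inequality also gives
$|\langle F^\ast G_t\rangle|^2\leq\langle|F|^2\rangle f(t)$. Together with the
lattice symmetries, this proves Eq.~(\ref{eq:mix}).

Along a strip, the spectral decomposition of the TM gives Eq.~(\ref{eq:mix})
with $\kappa_N$ in place of $1/\xi$. Suppose that the infinite-volume Gibbs
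state is unique, as in a paramagnet. The strip states then converge to it, and
the bound passes to the limit along any sequence of widths. In that case
\begin{equation}
\limsup_{N\to\infty}\kappa_N\leq1/\xi\ .
\label{eq:strip}
\end{equation}

\section{Analytical Results}
\label{sec:res}

\subsection{$T=0$}
\label{sec:t=0}

Consider any limit of periodic states along a path on which
$\Delta/T\to\infty$, for example a ray $H=4J_2+sT$. The limit has all the
lattice symmetries and, by Eq.~(\ref{eq:chess}), no vortices. The height is
therefore defined on the whole plane, up to a constant. Using the maximum norm
for distances, we write the bond-energy correlation and its envelope as
\begin{align}
C(x)&=\Cov(\sigma_0\sigma_{e_1},\,\sigma_x\sigma_{x+e_1})\ ,\nonumber\\
\Gamma(r)&=\max_{|x|=r}|C(x)|\ .
\end{align}

{\bf Theorem 1.} {\em In every such limit, at least one of the following
holds.

(i) $\sum_rr\,\Gamma(r)=\infty$. In particular, $C(x)$ is not
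${\cal O}(|x|^{-2-\epsilon})$ for any $\epsilon>0$.

(ii) There is long-range order at wavevector $(\pi,0)$: for some local
observable $F$,}
\begin{equation}
\inf_L\Bigl\langle\Bigl|L^{-2}\!\!\sum_{x\in[0,L)^2}\!\!
(-1)^{x_1}F\circ\tau_x\Bigr|^2\Bigr\rangle>0\ .
\label{eq:lro}
\end{equation}

{\em Proof.} Suppose that (i) fails, so that $\sum_x|C(x)|<\infty$ as well. We
first show that the surface is flat. Put $Y_l=h_{(n,l)}-h_{(0,l)}$. By
Eq.~(\ref{eq:j}), $\Var Y_l=\Var Y_0$ and
\begin{equation}
\lim_{n\to\infty}\frac{\Cov(Y_0,Y_l)}{n}=v_l\equiv\sum_k(-1)^{k+l}C(k,l)\ .
\end{equation}
Neighboring heights differ by one, so $|Y_l-Y_0|\leq2|l|$ for all $n$. This
forces $v_l=v_0$. Summability of $C$ gives $v_l\to0$ as $l\to\infty$, and thus
$v_0=0$. Consequently
\begin{align}
\Var Y_0&=nv_0-\sum_k\min(|k|,n)(-1)^kC(k,0)\nonumber\\
&\leq2\sum_rr\,\Gamma(r)\ .
\end{align}
Also $|\langle Y_0\rangle|\leq1$, because the mean increments alternate in
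sign. By symmetry the same bounds hold on every row and column. Therefore
$\langle(h_x-h_0)^2\rangle$ is bounded uniformly in $x$.

We next show that a flat surface breaks translation symmetry. The averages
$A_L=L^{-2}\sum_{x\in[0,L)^2}(h_x-h_0)$ are bounded in the mean-square norm,
so a subsequence has a weak limit $A$. Shifting the box by a fixed vector
changes $A_L$ by ${\cal O}(1/L)$ in that norm. Equation~(\ref{eq:trans}) then
gives
\begin{equation}
A\circ\tau_a=\varepsilon_a\,(A-h_a+h_0)\ .
\end{equation}
Define $\Phi=e^{-i\pi/4}\,\psi_0\,e^{i\pi A/2}$. From Eqs.~(\ref{eq:psi})
and~(\ref{eq:sym}),
\begin{equation}
\Phi\circ\tau_{e_1}=\Phi^\ast\ ,\qquad\Phi\circ\tau_{e_2}=-\Phi^\ast\ .
\end{equation}
Thus ${\rm Im}\,\Phi$ and ${\rm Re}\,\Phi$ transform under translations with
wavevectors $(\pi,0)$ and $(0,\pi)$, respectively. They cannot both vanish,
since $|\Phi|=1$. After a rotation if necessary, we have a nonzero bounded
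function $\phi$ with $\phi\circ\tau_x=(-1)^{x_1}\phi$. Choose a local $F$ with
$\|F-\phi\|\leq\|\phi\|/2$ in the mean-square norm. The spatial average in
Eq.~(\ref{eq:lro}) then lies within $\|\phi\|/2$ of $\phi$ for every $L$,
which proves (ii). \hfill$\square$

For $J_1=J_2=1$, Ref.~\onlinecite{dq11} places the limiting slopes of the two
phase boundaries at $s=0.267(1)$ and $2.713(5)$, with a paramagnet in between.
Theorem~1 shows that wherever the limiting state lacks order in this interval,
it is critical in the sense of (i).

The power $2$ in (i) cannot be lowered for general plaquette interactions. At
the free-fermion point of the six-vertex model, which is not ordered, $C(x)$
decays as $|x|^{-2}$~\cite{suth68}.

\subsection{$T>0$}
\label{sec:t>0}

At positive temperature there is a finite density of vortices, and no global
height exists. We begin with an explicit inequality, valid at all
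temperatures. For even $n$ let
\begin{equation}
D_n=\frac1n\sum_{k=0}^{n-1}(-1)^k\sigma_{(k,0)}\,\sigma_{(k,1)}\ .
\end{equation}

{\bf Theorem 2.} {\em Let $\kappa=1/\xi$ in a periodic state, or
$\kappa=\kappa_N$ on a strip of width $N\geq n$. Then
\begin{equation}
1-e^{-\kappa}\leq\frac{\pi^2}{8}\langle D_n^2\rangle+2(n-1)\rho\ .
\label{eq:twist}
\end{equation}
In a periodic state, moreover,}
\begin{equation}
1-e^{-1/\xi}\leq\pi\sqrt{\rho\,\coth\frac{1}{2\xi}}+2\rho\ .
\label{eq:explicit}
\end{equation}

{\em Proof.} For $x$, $y$ in the same row, let $h(x,y)$ be the sum of $j$
along the straight path from $x$ to $y$. Define the twist variable
\begin{equation}
U_a=\psi_a\exp\Bigl[\frac{i\pi}{2n}\sum_{k=0}^{n-1}h(a,a+ke_1)\Bigr]\ .
\label{eq:U}
\end{equation}
It has modulus one, and records the mean height of a segment of $n$ sites
modulo $4$. By Eq.~(\ref{eq:psi}), it is unchanged if $\psi_a$ and
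$h(a,\cdot)$ are replaced by $\psi_b$ and $h(b,\cdot)$, for any site $b$ of
the segment.

Apply Eq.~(\ref{eq:sym}) to the reflection $x_1\to n-1-x_1$, and then to the
translation by $e_2$. This gives $\langle U_0\rangle=i\langle U_0\rangle^\ast$
and $\langle U_0\rangle=-i\langle U_{e_2}\rangle^\ast$, so that
$\langle U_{e_2}\rangle=-\langle U_0\rangle$. From Eq.~(\ref{eq:mix}),
\begin{equation}
{\rm Re}\,\langle U_0^\ast U_{e_2}\rangle\leq
-|\langle U_0\rangle|^2+e^{-\kappa}\leq e^{-\kappa}\ .
\end{equation}
Suppose that none of the $n-1$ plaquettes between the two segments is a
vortex. The segments then share a height function, and
$U_0^\ast U_{e_2}=e^{-i\pi D_n/2}$. The exceptional event has probability at
most $(n-1)\rho$. Since $\cos u\geq1-u^2/2$,
\begin{equation}
{\rm Re}\,\langle U_0^\ast U_{e_2}\rangle\geq
1-\frac{\pi^2}{8}\langle D_n^2\rangle-2(n-1)\rho\ ,
\end{equation}
and Eq.~(\ref{eq:twist}) follows.

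In a periodic state $\langle D_n\rangle=0$, and Eq.~(\ref{eq:mix}) in the
horizontal direction gives $\langle D_n^2\rangle\leq n^{-1}\coth(\kappa/2)$.
If $\xi<\infty$, take for $n$ the least even integer not below
$(\pi/4)[\coth(\kappa/2)/\rho]^{1/2}$. This yields Eq.~(\ref{eq:explicit}),
which is trivial for $\xi=\infty$. \hfill$\square$

For small $\rho$, Eq.~(\ref{eq:explicit}) reads
$\xi\gtrsim(2\pi^2\rho)^{-1/3}$. With $J_1=J_2=1$ it gives $\xi>240$ at
$(T,H)=(0.1,4.1)$, a point inside the extrapolated wedge of
Ref.~\onlinecite{dq11}. The widest strips used there have $N=22$.

The exponent $1/3$ comes from demanding that a long segment meet no vortices.
Our main result removes this demand.

{\bf Theorem 3.} {\em There is an absolute constant $m_0$ such that, whenever
$\Delta/T\geq m_0$, every periodic state has
\begin{equation}
\xi\geq(T/\Delta)^7\,e^{\Delta/2T}\ .
\label{eq:main}
\end{equation}
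If the Gibbs state is unique, then also
$\limsup_N\kappa_N\leq(\Delta/T)^7e^{-\Delta/2T}$.}

The idea is that a correlation length much shorter than $\rho^{-1/2}$ would
bind the vortices into small neutral clusters. These can be removed by a local
change of $j$, after which the twist argument applies on much larger scales
and leads to a contradiction.

{\em Proof.} The second statement follows from the first and
Eq.~(\ref{eq:strip}). Let $\ell$ be the right side of Eq.~(\ref{eq:main}), and
suppose that $\xi<\ell$. Define the integers $m=\lceil\Delta/T\rceil$ and
\begin{equation}
R=\lceil m^2\ell\,\rceil\ ,\qquad R_1=m^3R\ ,\qquad R_2=mR_1\ .
\end{equation}
For large $m$ these lengths are less than $e^m$, and
\begin{equation}
e^{-R/\xi}\leq e^{-m^2}\ ,\qquad\rho R_2^2={\cal O}(m^{-2})\ .
\label{eq:scales}
\end{equation}
Call a quantity {\em negligible} if it is ${\cal O}(e^{-Km})$ for every fixed
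$K$, with a constant that depends only on $K$. Multiplication by
$e^{{\cal O}(m)}$ preserves this property. All other implied constants below
are absolute.

{\em (a) Clusters are small.} Link two vortices if their distance is at most
$R_2$, and call the connected components {\em clusters}. A linked set of $m+1$
plaquettes containing a given $p$ can be specified by a spanning tree rooted
at $p$. There are at most $4^m$ shapes for the tree, and at most $9R_2^2$
displacements for each edge. By Eq.~(\ref{eq:chess}), the probability that $p$
lies in a cluster of more than $m$ vortices is at most $(36\rho R_2^2)^m$.
Similarly, a given rectangle with sides at most $3R_2$ contains more than $m$
vortices with probability at most $(9\rho R_2^2)^{m+1}$. Both bounds are
negligible, by Eq.~(\ref{eq:scales}).

{\em (b) Charges are screened.} This step is a quantitative version of the
principle that fast decay of correlations implies perfect
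screening~\cite{martin88}. Fix a rectangle of plaquettes $\Lambda$ with sides
at most $R_2$, and let $\Lambda^t$ be the set of plaquettes within distance
$t$ of it. We claim that
\begin{equation}
P\bigl(Q(\Lambda)\neq0,\ \text{no vortex in }
\Lambda^{R_1}\setminus\Lambda\bigr)
\label{eq:isolated}
\end{equation}
is negligible.

For $0\leq k\leq m^3$, let $F_k={\rm sgn}\,Q(\Lambda)$ if
$\Lambda^{kR}\setminus\Lambda$ contains no vortex, and $F_k=0$ otherwise. Put
$P_k=\langle|F_k|\rangle$, so that (\ref{eq:isolated}) equals $P_{m^3}$. For
$k<m^3$, consider $Q'=Q(\Lambda^{(k+1)R})$.

Written as a circulation, $Q'$ is a sum of four terms, one for each side of
the rectangle. Each term is at most $3R_2/4$ in modulus, and is separated from
the support of $F_k$ by a distance $R$ along an axis. In addition
$\langle q_p\rangle=\varepsilon_p\langle q_0\rangle$, so
$|\langle Q'\rangle|\leq\rho\leq1/2$. Equation~(\ref{eq:mix}) gives
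\begin{equation}
\langle F_kQ'\rangle\leq\tfrac12P_k+3R_2\,e^{-m^2}\ .
\end{equation}
In the other direction, if $F_{k+1}\neq0$ then $F_kQ'=|Q(\Lambda)|\geq1$. The
event $F_k\neq0=F_{k+1}$ has probability $P_k-P_{k+1}$. On it $F_kQ'\geq-m$,
unless $\Lambda^{(k+1)R}$ contains more than $m$ vortices, in which case we
use $F_kQ'\geq-9R_2^2$. By (a),
\begin{align}
\langle F_kQ'\rangle\geq{}&P_{k+1}-m(P_k-P_{k+1})\nonumber\\
&-9R_2^2\,(9\rho R_2^2)^{m+1}\ .
\end{align}
The two bounds combine to give
\begin{equation}
(m+1)P_{k+1}\leq(m+\tfrac12)P_k+\delta\ ,
\end{equation}
with $\delta$ negligible and independent of $k$. Iteration yields
$P_{m^3}\leq e^{-m^3/(2m+2)}+2\delta$, which proves the claim.

{\em (c) Clusters are neutral.} Call a cluster {\em regular} if it has at most
$m$ vortices and zero total charge. Suppose that $p$ belongs to a charged
cluster ${\cal C}$ of at most $m$ vortices. We use the rectangle-merging
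procedure familiar from bootstrap percolation~\cite{al88}. Start with each
vortex of ${\cal C}$ as a separate group. Merge two groups whenever their
bounding rectangles are within distance $R_1$, until no such pair remains. By
induction, the rectangle of a group of $k$ vortices has diameter at most
$(k-1)R_1$.

Some final group is charged; let $\Lambda$ be its rectangle. Every vortex in
$\Lambda^{R_1}$ is within $mR_1=R_2$ of a member of the group, so it belongs
to ${\cal C}$. It cannot belong to another group, since the merging has
stopped. Hence $\Lambda$ realizes the event in (\ref{eq:isolated}). As
$\Lambda$ lies within distance $mR_2$ of $p$, there are only
$e^{{\cal O}(m)}$ choices for it. Together with (a) and (b), this shows that
\begin{equation}
P(\text{$p$ belongs to an irregular cluster})
\label{eq:irreg}
\end{equation}
is negligible.

{\em (d) Regular clusters can be removed.} In each regular cluster ${\cal C}$,
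let $p_{\cal C}$ be the lexicographically first plaquette. Join each
$p\in{\cal C}$ to $p_{\cal C}$ by the path on the dual lattice which runs
first horizontally and then vertically. Let $\gamma_p$ be the antisymmetric
bond function which is $\pm1$ on the bonds crossed by this path and zero
elsewhere. Its signs are chosen to give circulation $+1$ around $p$, $-1$
around $p_{\cal C}$, and zero around all other plaquettes. For $p=p_{\cal C}$
set $\gamma_p=0$. Define
\begin{equation}
\tj=j-4\sum_{{\cal C}\ {\rm regular}}\ \sum_{p\in{\cal C}}q_p\,\gamma_p\ .
\end{equation}
By neutrality, $\tj$ has zero circulation except at the vortices of irregular
clusters. It satisfies Eq.~(\ref{eq:psi}), because $\tj\equiv j$ modulo $4$.
It also satisfies Eq.~(\ref{eq:trans}), because the choice of clusters and
paths commutes with translations and is unaffected by reversing all charges.

A regular cluster has diameter at most $(m-1)R_2$, and is recognized by
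inspecting the plaquettes within $R_2$ of it. So $\tj(x,y)$ depends only on
the spins within distance $d=2mR_2$ of $x$, and
$|\tj|\leq1+4(2d+1)^2=e^{{\cal O}(m)}$.

{\em (e) The twist.} Define $\tilde U_a$ by Eq.~(\ref{eq:U}) with $\tj$ in
place of $j$, for an even $n$ to be chosen below. Let $t$ be the least odd
integer not below $2d+R$, and take $a=(t,t)$. Then $\varepsilon_a=1$ and
$\omega_{x+a}=-\omega_x$, so $\tilde U_0\circ\tau_a=-\tilde U_a$ and
$\langle\tilde U_a\rangle=-\langle\tilde U_0\rangle$. The supports of the two
variables are vertically separated by at least $R$. Therefore
\begin{equation}
{\rm Re}\,\langle\tilde U_0^\ast\tilde U_a\rangle\leq e^{-m^2}\ .
\label{eq:upper}
\end{equation}

Let $X_k$ be the sum of $\tj$ along the path from $ke_1$ to $ke_1+a$ which
runs first vertically and then horizontally, and put
$\bar X=n^{-1}\sum_{k=0}^{n-1}X_k$. If no irregular cluster meets the
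rectangle $[0,n+t]\times[0,t]$, then $\tj$ is a gradient there and
\begin{equation}
\tilde U_0^\ast\tilde U_a=e^{i\pi\bar X/2}\ .
\label{eq:phase}
\end{equation}
By Eq.~(\ref{eq:trans}), $\langle X_k\rangle=(-1)^k\langle X_0\rangle$, so
$\langle\bar X\rangle=0$. Each $X_k$ is bounded by $B=2t\max|\tj|$, and
depends only on the columns from $k-d$ to $k+t+d$. Equation~(\ref{eq:mix})
gives
\begin{equation}
\langle\bar X^2\rangle\leq\frac{B^2\,[\,2(t+2d)+1+2\xi\,]}{n}\ .
\end{equation}
The numerator is $e^{{\cal O}(m)}$, so we can choose an even
$n=e^{{\cal O}(m)}$ for which $\langle\bar X^2\rangle\leq1/4$. The rectangle
then has $e^{{\cal O}(m)}$ plaquettes. Since (\ref{eq:irreg}) is negligible,
so is the probability $\delta'$ that Eq.~(\ref{eq:phase}) fails. Hence
\begin{equation}
{\rm Re}\,\langle\tilde U_0^\ast\tilde U_a\rangle\geq
1-\frac{\pi^2}{32}-2\delta'\ .
\end{equation}
Once $m$ exceeds an absolute constant, this contradicts Eq.~(\ref{eq:upper}).
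\hfill$\square$

For $J_1=J_2=1$ and $H=4+sT$, one has $\Delta/T=2/T-\max(s,0)/2$, which gives
Eq.~(\ref{eq:example}). We have not tried to optimize $m_0$ or the power of
$T$. At moderate temperatures Eq.~(\ref{eq:explicit}) is the more useful
bound.

The exponential rate can be compared with an exact solution. Assign weight
$2\cos(\mu/2)$, with $0<\mu<\pi$, to the stripe plaquettes, weight $w$ to the
vortices, and weight $1$ to the rest. This square-symmetric plaquette model is
the eight-vertex model. As $w\to0$ one has $\rho\propto w$, and the
correlation length diverges as $w^{-\pi/2\mu}$~\cite{baxter}. The exponent
tends to $1/2$ as $\mu\to\pi$. Thus $\Delta/2$ in Eq.~(\ref{eq:main}) cannot
be replaced by any larger multiple of $\Delta$ for the class of interactions
covered by the proof.

\section{Discussion and Conclusions}
\label{sec:conc}

We have shown that, at every field below saturation, the model of
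Eq.~(\ref{eq:def}) satisfies $\liminf_{T\to0}T\ln\xi\geq\Delta/2$. The bound
is uniform across the wedge between the collinear and row-shifted phases. At
the tip of the wedge, every limiting state is ordered or critical. These
results are compatible with a disordered region at each $T>0$, as found in
Refs.~\onlinecite{dq11,yl09}. They show, however, that its correlation length
must diverge exponentially along {\em all} rays $H=4J_2+sT$, including those
far from either phase boundary.

The theorems do not decide which alternative of Theorem~1 holds for a given
$s$, and they do not determine the exponents on the critical lines. For these
questions we can offer only the standard Coulomb-gas
argument~\cite{jkkn,alet05,rdd15}, which the height representation makes
applicable here. The rest of this Section is not rigorous.

Assume that the limiting surface is rough in some interval of $s$, with action
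$(g/4\pi)\int(\nabla\vartheta)^2$ for the coarse-grained phase
$\vartheta=\pi h/2$ of $\psi$. This is an $XY$-like phase, with $c=1$ and
$\eta=1/g$. The lowest harmonic allowed by the lattice symmetries is
$\cos4\vartheta$, of scaling dimension $8/g$, while a vortex has dimension
$g/2$. The rough interval should therefore end in Kosterlitz-Thouless points
with $g=4$, and the two slopes of Ref.~\onlinecite{dq11} would be estimates of
their positions. Inside the interval, vortices are relevant and give
$\xi\sim\rho^{-2/(4-g)}$, in accordance with Theorem~3.

Near $g=4$, put $u=(g-4)/2$, and let $y_4$ and $y_v$ be suitably normalized
magnitudes of the two perturbations. To lowest order they obey~\cite{jkkn}
\begin{equation}
\dot u=y_4^2-y_v^2\ ,\quad\dot y_4=u\,y_4\ ,\quad\dot y_v=-u\,y_v\ .
\end{equation}
Critical trajectories end on the Ashkin-Teller line $u=0$, $y_4=y_v=y^\ast$,
where $c=1$ and $\eta=1/4$. Linearization there gives $1/\nu=2y^\ast$. The
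product $y_4y_v$ is conserved and the bare $y_v$ is proportional to $\rho$.
One thus expects
\begin{equation}
\eta=\frac14\ ,\qquad\nu\propto e^{\Delta/2T}
\end{equation}
on both critical lines as they approach $H=4J_2$.

This would account for the very large values of $\nu$ noticed near $H=4$ in
Ref.~\onlinecite{yl09}. It would also explain why TM estimates of $1/\nu$ turn
negative in the reentrant region~\cite{kkg83,akg84,dq11}, since the true value
would be close to zero. In this picture the two plateaus of $\eta$ in
Ref.~\onlinecite{dq11} are finite-size effects within a single
weak-universality class. Finally, the $XY$-like states have $\eta\geq1/4$, so
they would not explain the estimates $\eta\approx0$ on the row-shifted
boundary, which presumably reflect the narrow strips available there.

\end{document}
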